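\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Minimal log discrepancies by the conductor]
{Bounds on minimal log discrepancies \\ by the conductor of a curve section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{abstract}
We give short proofs of Kawakita's three theorems on multiplicities and minimal log discrepancies of Gorenstein singularities. By adjunction, the discrepancies of the divisors on the normalised blow-up of a point can be read from the conductor of a general curve section. This conductor lies in the square of the maximal ideal unless the multiplicity is at most two. These two facts replace the Riemann--Roch computations and the vanishing theorem. The four-fold theorem is obtained without inversion of adjunction, and without assuming that the four-fold is terminal.
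\end{abstract}

\maketitle

Minimal log discrepancies govern the termination of flips, by the work \cite{S04} of Shokurov, and the first question about them is how large they can be. Kawakita studied this question in \cite{K11} by the Riemann--Roch theorem and proved three theorems. The first bounds the minimal log discrepancy of a Gorenstein canonical singularity by its multiplicity and dimension, and the multiplicity by its embedding dimension. The second recovers the results of Reid \cite{R83} and Markushevich \cite{Mk96} on Gorenstein terminal three-folds without classification. The third, whose proof is the most involved, gives the sharp bound for a Gorenstein terminal four-fold whose general hyperplane section has a terminal piece. The aim of this paper is to derive all three from one elementary lemma on curves.

We keep two ideas from \cite{K11}: to cut the singularity down to an artinian ring, and to use that this ring has a one-dimensional socle. In \cite{K11} discrepancies enter through an intersection number, which is a sum over several divisors. It is evaluated by the Kawamata--Viehweg vanishing theorem and a calculus of lengths, and in dimension four a further argument is needed to isolate one divisor. We instead read each discrepancy separately, as an order of the conductor of the curve section, Lemma \ref{lem:adjunction}. The conductor maps into the socle, and hence lies in the square of the maximal ideal when the multiplicity is at least three, Lemma \ref{lem:conductor}. This yields an inequality for each divisor, Proposition \ref{prp:inequality}, and the first theorem, Theorem \ref{thm:general}, follows at once.

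In dimension three the inequality says that a single divisor of positive discrepancy on the normalised blow-up forces the multiplicity to be at most two. The second theorem, Theorem \ref{thm:dim3}, then needs only the parity in the genus formula on a surface.

The third theorem, Theorem \ref{thm:dim4}, is the same statement applied to the hyperplane section, followed by a bound for double points. For that bound \cite{K11} appeals to the theory of jet schemes \cite{EMY03} or to \cite{Mk96}. We prove it by two blow-ups, Proposition \ref{prp:double}. No result of \cite{K11} is used in this paper.

\section{Background on minimal log discrepancies}
The ground field $k$ is algebraically closed of characteristic zero. A \textit{singularity} $x\in X$ is the germ of a normal variety of positive dimension at a closed point, with maximal ideal $\fm_x$. It is \textit{Gorenstein} if it is Cohen--Macaulay and $K_X$ is Cartier; the former condition is automatic for canonical singularities \cite[Theorems 5.10, 5.22]{KM98}. For a prime divisor $F$ on a resolution $f\colon\bar X\to X$ of a Gorenstein singularity, the \textit{discrepancy} of $F$ is its coefficient in $K_{\bar X/X}=K_{\bar X}-f^*K_X$, and the \textit{log discrepancy} $a_F(X)$ is the discrepancy plus one. The infimum of $a_F(X)$ over all $F$ with centre $x$ is the \textit{minimal log discrepancy} $\mld_xX$. The singularity is \textit{canonical} (resp.\ \textit{terminal}) if all exceptional divisors have non-negative (resp.\ positive) discrepancy.

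We embed $X$ in an affine space with origin $x$, and all hyperplane sections pass through $x$. If $X$ is Gorenstein of dimension at least three, then a general hyperplane section is normal and Gorenstein, by Bertini's theorem and Serre's criterion. Besides resolution and adjunction, we use the following textbook facts.
\begin{enumerate}
\item[(A)]
The multiplicity of a Cohen--Macaulay local ring is the colength of any parameter ideal which is a reduction of the maximal ideal \cite[Theorems 14.13, 17.11]{Mt89}.
\item[(B)]
The socle of an artinian Gorenstein local ring has length one, so it lies in every non-zero ideal \cite[Theorem 18.1]{Mt89}.
\item[(C)]
Let $R$ be the local ring of a reduced Gorenstein curve, $\bar R$ its normalisation and $\fc=\{r\in R\mid r\bar R\subset R\}$ the \textit{conductor}. Then $\omega_{\bar R}=\fc\,\omega_R$ as modules of rational $1$-forms. This is the duality $\omega_{\bar R}=\Hom_R(\bar R,\omega_R)$ with $\omega_R$ free; see \cite[Chapter IV]{Se88}, \cite[Section 5.5]{KM98}.
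\end{enumerate}

We recall the other known approaches. The multiplicity bound in Theorem \ref{thm:general} is due to Huneke and Watanabe \cite[Theorem 3.1]{HW15}, who deduce it for all rational singularities from the Brian\c{c}on--Skoda theorem. Helmke \cite{H97} had obtained it for minimal log canonical centres by means of curve sections, and Park \cite{P25} extended his method to rational and Du Bois singularities with Koszul complexes. Our proof of this part is a variant of theirs, in which adjunction supplies the required inclusion of ideals. The classical proof of Reid's theorem rests on the theory of elliptic surface singularities \cite{R80}, \cite[Sections 4.4, 5.3]{KM98}. Reid's results are in turn used in the recent work \cite{NS26} of Nakamura and Shibata on inversion of adjunction in dimension four.

In the preprint \cite{L26}, Landi proves Shokurov's conjectural bound $\mld_xX\le\dim X$ in general, by motivic integration on Artin stacks. This deep result contains the second parts of Theorems \ref{thm:general} and \ref{thm:dim3}. It does not contain the assertions on multiplicities and hyperplane sections, or the bound three for a singular point in Theorem \ref{thm:dim4}.

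\section{Arbitrary dimension}\label{sec:general}
The following is \cite[Theorem 2.2]{K11} with explicit constants.

\begin{theorem}\label{thm:general}
Let $x\in X$ be a Gorenstein canonical singularity of dimension $d$, embedding dimension $e$ and multiplicity $\mu$. Then
\begin{enumerate}
\item\label{itm:mult}
$\mu\le\binom{e-1}{d-1}\le2^{e-1}$.
\item\label{itm:mld}
$\mld_xX\le(d-1)\mu+1\le d\mu$.
\end{enumerate}
\end{theorem}

We fix notation for an arbitrary Gorenstein singularity $x\in X$, not necessarily canonical, of dimension $d\ge2$ and multiplicity $\mu$. Let $f\colon\bar X\to X$ be any resolution such that $\fm_x\cO_{\bar X}=\cO_{\bar X}(-E)$ is invertible. Write $E=\sum_im_iE_i$ and $K:=K_{\bar X/X}$, and let $b_i$ be the discrepancy of $E_i$. Take general linear forms $h_1,\ldots,h_d$, defining hyperplane sections $H_j$. Then $f^*H_j=\bar H_j+E$, where the $\bar H_j$ are general members of a free linear system. Set
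\[
C:=H_1\cap\cdots\cap H_{d-1},\qquad\bar C:=\bar H_1\cap\cdots\cap\bar H_{d-1}.
\]

By Bertini's theorem $\bar C$ is a smooth curve. It meets each $E_i$ transversally, at points on no other component of $E$ or $K$. The number of these points is $(-E|_{E_i})^{d-1}$, which is positive exactly when $-E|_{E_i}$ is big. We call such an $E_i$ a \textit{Rees divisor}; these are the divisors which appear on the normalised blow-up of $x$. As $f$ is an isomorphism outside a subset of codimension at least two in $X$, the map $\bar C\to C$ is an isomorphism outside $x$, and it is finite. Thus the Gorenstein curve $C$ is reduced, with normalisation $\bar C$. In particular a Rees divisor exists.

Let $(R,\fm)$ be the local ring of $C$ at $x$, with normalisation $\bar R$ and conductor $\fc$. Put $h:=h_d$, and let $\fn$ be the maximal ideal of the artinian Gorenstein ring $R/hR$. Since $\bar H_d$ avoids the finite set $\bar C\cap E$, the functions $h_1,\ldots,h_d$ generate $\cO_{\bar X}(-E)$ along $E$, and so they generate a reduction of $\fm_x$. With (A) we obtain
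\begin{align}\label{eqn:reduction}
\fm\bar R=h\bar R,\qquad\mu=\dim_kR/hR=\dim_k\bar R/h\bar R=\deg E|_{\bar C}.
\end{align}

\begin{lemma}\label{lem:adjunction}
At every point of $\bar C\cap E_i$, the ideal $\fc$ of $\bar R$ has order $(d-1)m_i-b_i$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\omega_X$. The residue $\eta$ of $\omega/(h_1\cdots h_{d-1})$ along $C$ generates $\omega_R$. On $\bar X$ the form $\omega/(h_1\cdots h_{d-1})$ has divisor $K-(d-1)E-\sum_{j<d}\bar H_j$, so $\eta$ has divisor $(K-(d-1)E)|_{\bar C}$ on $\bar C$. Now $\fc\eta=\omega_{\bar R}$ by (C).
\end{proof}

The next lemma is the heart of the paper, although we claim no novelty for it as a piece of commutative algebra. Its first part is well known. See \cite{HMM22}, where both this part and the condition $\fc\subset\fm^2$ are used for Berger's conjecture.

\begin{lemma}\label{lem:conductor}
\begin{enumerate}
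\item\label{itm:socle}
$\fm\fc\subset hR$.
\item\label{itm:square}
If $\mu\ge2$ then $\fc\subset\fm$, and if $\mu\ge3$ then $\fc\subset\fm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{itm:socle})
Since $\fc$ is an ideal of $\bar R$, we have $\fm\fc=h\fc\subset hR$ by (\ref{eqn:reduction}).

(\ref{itm:square})
If $\fc=R$ then $R=\bar R$ and $\mu=1$. Suppose $\mu\ge3$. Then $\fn$ has length at least two, so $\fn^2\neq0$ by (B), and $\fn^2$ contains the socle. By (\ref{itm:socle}) the image of $\fc$ lies in the socle, whence $\fc\subset hR+\fm^2=kh+\fm^2$. If $\fc\not\subset\fm^2$, then $\fc$ contains $h+q$ for some $q\in\fm^2\subset h^2\bar R$. This element is $h$ times a unit of $\bar R$, so $\fc\supset h\bar R\supset\fm$. Then (\ref{itm:socle}) gives $\fn^2=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prp:inequality}
Every Rees divisor $E_i$ satisfies
\[
m_i\le\mu,\qquad b_i\le(d-\min\{\mu,3\})m_i.
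\]
\end{proposition}

\begin{proof}
The first inequality follows from $\mu=\deg E|_{\bar C}$. The ideal $\fm\bar R$ has order $m_i$ at a point of $\bar C\cap E_i$, so Lemmata \ref{lem:adjunction} and \ref{lem:conductor}(\ref{itm:square}) give $(d-1)m_i-b_i\ge(\min\{\mu,3\}-1)m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:general}}]
We may assume $d\ge2$, since a normal curve is smooth.

(\ref{itm:mult})
All $b_i$ are non-negative, so $\fm^{d-1}\subset\fc$ by Lemma \ref{lem:adjunction}, and $\fn^d=0$ by Lemma \ref{lem:conductor}(\ref{itm:socle}). Hence $R/hR$ is spanned by the monomials of degree less than $d$ in $e-d$ generators of $\fn$. There are $\binom{e-1}{d-1}$ of them.

(\ref{itm:mld})
A Rees divisor has $b_i\le(d-1)\mu$ by Proposition \ref{prp:inequality}.
\end{proof}

\section{Dimension three}
We turn to the theorem of Reid and Markushevich, in the form \cite[Theorem 3.1]{K11}.

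\begin{theorem}\label{thm:dim3}
For a Gorenstein terminal singularity $x\in X$ of dimension three, the following hold.
\begin{enumerate}
\item\label{itm:DuVal}
The general hyperplane section $x\in S$ is a canonical singularity.
\item\label{itm:three}
$\mld_xX\le3$.
\end{enumerate}
\end{theorem}

The proof first shows that the multiplicity is at most two. A related fact in the ideal theory of surfaces is that a Gorenstein singular point whose maximal ideal is a $p_g$-ideal is a double point; see \cite[Section 4]{O18}.

\begin{proof}
We use the notation of Section \ref{sec:general}. A Rees divisor has $0<b_i\le(3-\min\{\mu,3\})m_i$. Hence $\mu\le2$ and $b_i\le(3-\mu)\mu=2$, which proves (\ref{itm:three}).

For (\ref{itm:DuVal}) we may assume that $S:=H_1$ is singular at $x$. Its resolution $\bar S:=\bar H_1$ dominates the minimal resolution $T$. Let $M$ and $D$ be the push-forwards to $T$ of $E|_{\bar S}$ and $\bar C$. Then $M+D$ is the divisor of $h_2$, the support of $M$ is the whole exceptional locus, and $D$ meets this locus in a non-empty finite set. The divisor of $h_3$ on $T$ is at least $M$, and $h_3$ has $\mu$ zeros on $\bar C$ over $x$, counted with multiplicity. Therefore
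\[
-(M^2)=(D\cdot M)\le\mu\le2.
\]

By adjunction $K_{\bar S/S}+E|_{\bar S}=K|_{\bar S}$. As $X$ is terminal, every exceptional curve has positive coefficient in the push-forward $K_{T/S}+M$ of this divisor. Thus
\[
(M\cdot(K_{T/S}+M))=-(D\cdot(K_{T/S}+M))<0.
\]
The left-hand side is even by the genus formula, so it is at most $-2$. Together with $-(M^2)\le2$, this gives $(M\cdot K_{T/S})\le0$. But $K_{T/S}$ is nef over $S$ by the minimality of $T$. Hence it has degree zero on every exceptional curve, and $K_{T/S}=0$ by the negative definiteness of the intersection form.
\end{proof}

\section{Dimension four}
In \cite{K11} a \textit{terminal piece} of a singularity is a divisor $F$ over the closed point, of log discrepancy greater than one, on a resolution where the maximal ideal generates an invertible sheaf whose restriction to $F$ is big. In our terms it is a Rees divisor of positive discrepancy. The following is \cite[Theorem 4.1]{K11}, where $X$ is assumed in addition to be terminal.

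\begin{theorem}\label{thm:dim4}
Let $x\in X$ be a Gorenstein singularity of dimension four. If its general hyperplane section has a terminal piece, then $\mult_xX\le2$ and $\mld_xX\le5-\mult_xX$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prp:inequality} to the general hyperplane section $H$, which has dimension three. A terminal piece satisfies $0<b_i\le(3-\min\{\mult_xH,3\})m_i$, so $\mult_xX=\mult_xH\le2$. If the multiplicity is one, then $X$ is smooth and the blow-up of $x$ gives log discrepancy four. If it is two, we apply the proposition below.
\end{proof}

This proposition is a special case of inversion of adjunction on smooth varieties \cite{EMY03}, which is what \cite{K11} quotes at this point. We include a direct proof, so that no deep result is needed. The use of weighted blow-ups for this purpose follows Markushevich \cite{Mk96} and Ma\c{s}ek \cite{Ms01}, but we need no list of normal forms.

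\begin{proposition}\label{prp:double}
A Gorenstein singularity $x\in X$ of multiplicity two and dimension $d\in\{3,4\}$ has $\mld_xX\le d-1$.
\end{proposition}

\begin{proof}
The map $(h_1,\ldots,h_d)\colon X\to\bA^d$ is flat at $x$, and its fibre has length two there. The assertion is \'etale local, so we may assume that $X$ is a double cover $z^2=g$ of a smooth germ $o\in U$, where $g$ has order $n\ge2$ at $o$. For a prime divisor $G$ over $U$ with centre $o$, set
\[
\lambda(G):=a_G(U)-\tfrac12\ord_Gg.
\]
The cover is ramified along $G$ exactly when $\ord_Gg$ is odd. By the ramification formula, a divisor over $X$ lying above $G$ has log discrepancy $\lambda(G)$ if $\ord_Gg$ is even, and $2\lambda(G)$ if it is odd. Its centre is $x$. The blow-up of $o$ gives $\lambda=d-n/2$. This suffices if $n$ is even, and also if $n\ge5$ is odd, because $2d-5\le d-1$. We assume $n=3$ from now on.

We shall correct the parity by a second blow-up. Suppose that $G=(t=0)$ is smooth and is the only exceptional divisor on a smooth chart over $U$. Write $g=t^lg'$ with $l=\ord_Gg$, and suppose that
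\begin{align}\label{eqn:odd}
l\text{ is odd},\qquad\lambda(G)=d-\tfrac32,\qquad g'(p)=0\text{ and }\mathrm{d}g'(p)\neq0\text{ for some }p\in G.
\end{align}
Take a component of $(t=g'=0)$ through $p$, and blow up its generic point. Both $t$ and $g'$ have order one along the new divisor $G'$. Hence $a_{G'}(U)=a_G(U)+1$, the order $\ord_{G'}g=l+1$ is even, and $\lambda(G')=d-1$, as required.

If the cubic part of $g$ is not a cube, then it has a simple irreducible factor. The cubic hypersurface which it defines in $\bP^{d-1}$ then has a smooth point, so (\ref{eqn:odd}) holds on the blow-up of $o$.

Otherwise choose coordinates $y_0,\ldots,y_{d-1}$ in which the cubic part is $y_0^3$. Consider the charts
\[
y_0=t^2s,\qquad y_j=tu_j\quad(1\le j\le d-1)
\]
of the blow-up with weights $(2,1,\ldots,1)$, where $u\in\bP^{d-2}$ is normalised by setting one $u_j$ equal to one. The divisor $G=(t=0)$ has $a_G(U)=d+1$ and $4\le l\le6$. If $l$ is even, then $\lambda(G)\le d-1$ and we are done. If $l=5$, then $\lambda(G)=d-3/2$ and
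\[
g'\equiv\alpha(u)s+\beta(u)+t\,(s^3+\text{terms of lower degree in }s)\pmod{t^2},
\]
with forms $\alpha$, $\beta$ of degrees three and five. When $\alpha\neq0$, take $u$ with $\alpha(u)\neq0$ and $s=-\beta(u)/\alpha(u)$; at this point of $G$ we have $g'=0$ and $\partial g'/\partial s\neq0$. When $\alpha=0$, take a zero $u\in\bP^{d-2}$ of $\beta$ and a general $s$; there $g'=0$ and $\partial g'/\partial t\neq0$. So (\ref{eqn:odd}) holds in both cases.
\end{proof}

\section{Concluding remarks}
A singular Gorenstein terminal three-fold point is a double point by the proof of Theorem \ref{thm:dim3}. Hence its minimal log discrepancy is exactly two by Proposition \ref{prp:double}. This is the full statement of Markushevich, including the characterisation of smooth points by $\mld_xX=3$, which the numerical argument of \cite{K11} does not reach.

The exponent two in Lemma \ref{lem:conductor} cannot be raised, however large the multiplicity is. For $\mu\ge3$, the union of $\mu$ general lines through the origin of $\bA^{\mu-1}$ is a Gorenstein curve with conductor $\fm^2$. Accordingly, Proposition \ref{prp:inequality} gives only $b_i\le m_i$ on a four-fold of multiplicity at least three. Equality holds for the cone over a smooth cubic three-fold, which is terminal, so the terminal piece cannot be omitted from Theorem \ref{thm:dim4}. A bound independent of the multiplicity, such as that of \cite{L26}, would need control of the $m_i$ or the use of divisors other than the Rees divisors, and we do not obtain one here.

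\end{document}
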